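\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{center}
{\large \bf Equivariant Kazhdan-Lusztig polynomials of thagomizer\\ matroids from a single Pieri expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gedeon conjectured a formula for the equivariant Kazhdan-Lusztig polynomials of thagomizer matroids. Xie and Zhang proved it by relating these polynomials to the known ones for uniform matroids of corank one. We give a short proof that assumes nothing about uniform matroids. It rests on one application of the Pieri rule, carried out with a parameter $z$. Setting $z=t$ identifies the polynomials of both families, and setting $z=1$ gives Gedeon's formula.

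\noindent AMS Classification 2010: 05B35, 05E05, 20C30.

\section{Introduction}

The Kazhdan-Lusztig polynomial $P_M(t)$ of a matroid $M$ goes back to Elias, Proudfoot, and Wakefield~\cite{EPW}. When a finite group $W$ acts on $M$, it has a refinement $P_M^W(t)$, due to Gedeon, Proudfoot, and Young~\cite{GPY}, in which each coefficient is replaced by a virtual representation of $W$ of that dimension. The first explicit formulas were found for uniform matroids~\cite{PWY,GPY}.

Consider the graph with vertices $A,B,1,\dots,n$ and edges $AB$, $Av$, $Bv$ for $1\le v\le n$. Its graphic matroid is the thagomizer matroid $M_n$. It has rank $n+1$, and $S_n$ acts on it by permuting the numbered vertices. Write $V_\lambda$ for the irreducible representation attached to a partition $\lambda$, and $\ell(\lambda)$ for the number of parts. Let $\Upsilon_n$ consist of the partitions of $n$ having one of the shapes
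\[
(n-1,1)\quad(n\ge3),\qquad\quad (p,q,2^j),\quad (p,q,2^j,1)\quad(p\ge q\ge2,\ j\ge0).
\]
Put $\kappa(\lambda)=n-2$ for $\lambda=(n-1,1)$, and $\kappa(\lambda)=\lambda_1-\lambda_2+1$ for the other shapes. Put $\omega(\lambda)=0$ if the last part of $\lambda$ is $1$, and $\omega(\lambda)=1$ if it is not. The following statement was proposed by Gedeon~\cite{Gedeon}.\footnote{Read literally, the description of $\Upsilon_n$ in \cite{Gedeon,XZ} also admits $(n-2,1,1)$ for $n\ge4$. This shape has to be left out, as it is in the proof in \cite{XZ}. For instance, it would add $6t^2$ to the correct value $P_{M_4}(t)=1+11t+2t^2$.}

\begin{conj}\label{conj-main}
For every $n\ge1$,
\[
P_{M_n}^{S_n}(t)=\sum_{\lambda\in\Upsilon_n}\kappa(\lambda)V_\lambda\, t^{\ell(\lambda)-1}(t+1)^{\omega(\lambda)}+V_{(n)}\bigl((n-1)t+1\bigr).
\]
\end{conj}

Xie and Zhang~\cite{XZ} settled the conjecture by way of the next theorem, in which $U_{1,k-1}$ denotes the uniform matroid of rank $k-1$ on $k$ elements. Formula~\eqref{eq-cycle} is due to Proudfoot, Wakefield, and Young~\cite{PWY}.

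\begin{thm}\label{thm-rep}
For every $n\ge1$,
\begin{equation}\label{eq-rep}
P_{M_n}^{S_n}(t)=V_{(n)}+t\sum_{k=2}^{n}\Ind_{S_{n-k}\times S_k}^{S_n}\Bigl(V_{(n-k)}\otimes P_{U_{1,k-1}}^{S_k}(t)\Bigr),
\end{equation}
and for every $k\ge2$,
\begin{equation}\label{eq-cycle}
P_{U_{1,k-1}}^{S_k}(t)=\sum_{i=0}^{\lfloor k/2\rfloor-1}V_{(k-2i,2^i)}\,t^i.
\end{equation}
\end{thm}

Passing to dimensions in \eqref{eq-rep} gives the numerical version.

\begin{cor}
For every $n\ge1$, we have $P_{M_n}(t)=1+t\sum_{k=2}^n\binom nk P_{U_{1,k-1}}(t)$.
\end{cor}

The argument in \cite{XZ} has three ingredients: a comparison of plethystic functional equations for the two families, the formula~\eqref{eq-cycle}, and a Pieri expansion into four multiple sums. Recently Xie, Zhang, and Zhong~\cite{XZZ} extended \eqref{eq-rep} to the hyperoctahedral group, replacing the first ingredient by a comparison of equivariant $Z$-polynomials. Their explicit formula still takes \eqref{eq-cycle} as an input, and the passage from it to Conjecture~\ref{conj-main} still needs the third ingredient.

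We follow \cite{XZZ} in using $Z$-polynomials; Lemma~\ref{lem-flats} below is their count of flats, restricted to $S_n$. The new observation is that the Pieri expansion, once it records the size of the added strip, already contains the symmetry that determines the Kazhdan-Lusztig polynomials. So a single four-line table (Lemma~\ref{lem-pieri}) replaces both the second and the third ingredient. Conjecture~\ref{conj-main} is then proved without reference to uniform matroids, and \eqref{eq-cycle} becomes a consequence. At $z=1$ the table reduces to the multiplicities computed in \cite[Section~3]{XZ}. The general method of verifying a guessed formula by the Pieri rule was used for uniform matroids in \cite{GPY}.

Section~2 establishes the table and derives Theorem~\ref{thm-rep} from its value at $z=t$. Section~3 reads off Conjecture~\ref{conj-main} from its value at $z=1$.

\section{Proof of Theorem~\ref{thm-rep}}

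Let $\Lambda_n$ be the group of homogeneous symmetric functions of degree $n$. The Frobenius characteristic $\ch$ identifies virtual representations of $S_n$ with elements of $\Lambda_n$. It sends $V_\lambda$ to $s_\lambda$ and induction products to products~\cite[Section~I.7]{Mac}. We work with formal sums $f=\sum_{n\ge0}f_n$, where $f_n\in\Lambda_n[t]$ is called the $n$th component of $f$. Set
\[
P=\sum_{n\ge0}\ch P_{M_n}^{S_n}(t),\qquad C=1+t\sum_{k\ge2}\ch P_{U_{1,k-1}}^{S_k}(t),
\]
and, with $z$ a further variable,
\[
H(z)=\sum_{m\ge0}h_mz^m,\qquad G=1+\sum_{a\ge2}\sum_{i\ge1}s_{(a,2^{i-1})}\,t^i.
\]
Formula~\eqref{eq-rep} says that $P=H(1)C$, and formula~\eqref{eq-cycle} says that $C=G$. It therefore suffices to prove the following.

\begin{thm}\label{thm-PG}
We have $P=H(1)G$ and $C=G$.
\end{thm}

We use only three general facts about a loopless matroid $M$ with an action of $W$. For (i) and (ii) see \cite{GPY}; for (iii) see \cite[Corollary~4.5]{Pro}. All three are also collected in \cite[Section~2.2]{XZZ}.
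\begin{itemize}
\item[(i)] $P_M^W(t)$ depends only on the lattice of flats with its $W$-action, and elements acting trivially on the lattice act trivially on it. It is the trivial representation if the lattice is Boolean, in particular if $\rk M=0$.
\item[(ii)] If $\rk M>0$, then $\deg P_M^W(t)<\frac12\rk M$.
\item[(iii)] The equivariant $Z$-polynomial of \cite{PXY},
\[
Z_M^W(t)=\sum_{F}t^{\rk F}\Ind_{W_F}^{W}P_{M/F}^{W_F}(t),
\]
satisfies $t^{\rk M}Z_M^W(t^{-1})=Z_M^W(t)$. Here $F$ runs over representatives of the orbits of flats, and $W_F$ is the stabilizer of $F$.
\end{itemize}

Call $f$ \emph{small} if $\deg_t f_n\le n/2$ for all $n$, and \emph{balanced} if $t^{n+1}f_n(t^{-1})=f_n(t)$ for all $n$. Both properties are preserved under subtraction. By (ii), the series $P$ and $C$ are small. Since $(a,2^{i-1})$ has size at least $2i$, so are $G$ and $H(1)G$. The next lemma is the usual uniqueness argument for Kazhdan-Lusztig polynomials.

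\begin{lem}\label{lem-unique}
If $f$ is small and $H(t)^rf$ is balanced for some $r\ge0$, then $f=0$.
\end{lem}

\begin{proof}
Suppose that $f_n$ is the first nonzero component of $f$. It is also the $n$th component of $H(t)^rf$, so $f_n(t)=t^{n+1}f_n(t^{-1})$. All exponents of $t$ on the left are at most $n/2$, while all those on the right exceed $n/2$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem-flats}
The series $H(t)^2P+tH(1)H(t)$ and $t+H(t)C$ are balanced.
\end{lem}

\begin{proof}
A flat of $M_n$ is a partition of the vertices of its graph into connected blocks. A block containing neither $A$ nor $B$ is a singleton; let $m$ be the number of such blocks. There are two kinds of flats.
\begin{itemize}
\item The vertices $A$ and $B$ lie in different blocks, together with $i$ and $j$ numbered vertices, respectively. The rank is $i+j$ and the stabilizer is $S_i\times S_j\times S_m$. The contraction has the lattice of flats of $M_m$, on which $S_i\times S_j$ acts trivially.
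\item The vertices $A$ and $B$ lie in the same block, together with $i$ numbered vertices. The rank is $i+1$, the stabilizer is $S_i\times S_m$, and the contraction has a Boolean lattice of flats.
\end{itemize}
In each case the block sizes determine the orbit. Hence, by (i),
\[
\ch Z_{M_n}^{S_n}(t)=\sum_{i+j+m=n}t^{i+j}h_ih_jP_m+\sum_{i+m=n}t^{i+1}h_ih_m .
\]
This is the $n$th component of the first series, which is thus balanced by (iii).

For $k\ge2$, the flats of $U_{1,k-1}$ are the ground set, of rank $k-1$, and the subsets of size $j\le k-2$, of rank $j$ and with contraction $U_{1,k-j-1}$. Hence
\[
t\ch Z_{U_{1,k-1}}^{S_k}(t)=t^kh_k+\sum_{j=0}^{k-2}t^jh_jC_{k-j}.
\]
This is the $k$th component of the second series, and by (iii) it is unchanged by $g(t)\mapsto t^{k+1}g(t^{-1})$. The components for $k=0$ and $k=1$ are $1+t$ and $th_1$, which have the same property.
\end{proof}

We now make the one computation of the paper. Write $[m]_z=1+z+\dots+z^{m-1}$, with $[0]_z=0$.

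\begin{lem}\label{lem-pieri}
Let $\lambda$ be a partition of $n\ge1$. The coefficient of $s_\lambda$ in $H(z)G$ is zero unless $\lambda=(n)$ or $\lambda\in\Upsilon_n$. In these cases it is as follows, where $p\ge q\ge2$ and $j\ge0$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\lambda&\text{coefficient of }s_\lambda&\text{value at }z=t\\ \hline
(n)&z^n+t\,[n-1]_z&t\,[n]_t\\
(n-1,1)&tz\,[n-2]_z&t^2\,[n-2]_t\\
(p,q,2^j)&t^{j+1}z^{q-2}(t+z^2)\,[p-q+1]_z&t^{q+j}(1+t)\,[p-q+1]_t\\
(p,q,2^j,1)&t^{j+2}z^{q-1}\,[p-q+1]_z&t^{q+j+1}\,[p-q+1]_t
\end{array}
\]
Consequently, $t+H(t)G$ is balanced.
\end{lem}

\begin{proof}
The Pieri rule~\cite[I.(5.16)]{Mac} states that
\[
H(z)s_\nu=\sum_{\lambda:\ \lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots}z^{|\lambda|-|\nu|}s_\lambda .
\]
The term $1$ of $G$ accounts for the summand $z^n$ in the first row. For $\nu=(a,2^{i-1})$, the interlacing condition says that $\lambda_1\ge a\ge\lambda_2$ and that
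\[
\begin{cases}
\lambda_3=0,&\text{if }i=1,\\
\lambda=(\lambda_1,\lambda_2,2^{i-2},c)\text{ with }\lambda_2\ge2\text{ and }c\in\{0,1,2\},&\text{if }i\ge2.
\end{cases}
\]
So only the listed shapes occur. Given such a shape, $a$ ranges over $\max(\lambda_2,2)\le a\le\lambda_1$. Independently of $a$, we have $i=1$ in the first two rows, $i\in\{j+1,j+2\}$ in the third, and $i=j+2$ in the fourth. Each pair $(a,i)$ contributes $t^iz^{n+2-2i-a}$, and summing these monomials gives the table.

Every polynomial in the last column has a symmetric sequence of coefficients. Row by row, the lowest and highest exponents are
\[
(1,\,n),\qquad(2,\,n-1),\qquad(q+j,\,p+j+1),\qquad(q+j+1,\,p+j+1),
\]
and each pair adds up to $|\lambda|+1$. As the $0$th component of $t+H(t)G$ is $1+t$, this series is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PG}]
The $m$th component of $H(1)H(t)$ is $\sum_i t^ih_ih_{m-i}$, which is unchanged by $g(t)\mapsto t^mg(t^{-1})$. Multiplication by $H(1)H(t)$ therefore preserves balanced series. By Lemmas~\ref{lem-flats} and~\ref{lem-pieri}, both
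\[
H(t)^2\bigl(P-H(1)G\bigr)=\bigl(H(t)^2P+tH(1)H(t)\bigr)-H(1)H(t)\bigl(t+H(t)G\bigr)
\]
and
\[
H(t)(C-G)=\bigl(t+H(t)C\bigr)-\bigl(t+H(t)G\bigr)
\]
are balanced. Since $P-H(1)G$ and $C-G$ are small, they vanish by Lemma~\ref{lem-unique}.
\end{proof}

\section{Proof of Conjecture~\ref{conj-main}}

Under the Frobenius characteristic, Conjecture~\ref{conj-main} takes the following form.

\begin{thm}
For every $n\ge1$,
\[
P_n=\sum_{\lambda\in\Upsilon_n}\kappa(\lambda)s_\lambda\, t^{\ell(\lambda)-1}(t+1)^{\omega(\lambda)}+h_n\bigl((n-1)t+1\bigr).
\]
\end{thm}

\begin{proof}
Since $P=H(1)G$, we set $z=1$ in Lemma~\ref{lem-pieri}. The first row gives $(n-1)t+1$. The other three give
\[
(n-2)\,t,\qquad(p-q+1)\,t^{j+1}(t+1),\qquad(p-q+1)\,t^{j+2},
\]
and each of these is $\kappa(\lambda)t^{\ell(\lambda)-1}(t+1)^{\omega(\lambda)}$ for the corresponding shape $\lambda$.
\end{proof}

\end{document}
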